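\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\def\k{{\bf k}}
\def\x{{\bf x}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{\Large Optimal stable and causal frames\\ for the relativistic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A suitable choice of frame makes the relativistic Navier-Stokes equations stable and causal, at the price of gapped non-hydrodynamic modes. For a charged fluid with an arbitrary equation of state, we determine exactly which gaps are possible, and construct a frame for every possibility, including the largest gap. The total relaxation time is minimized by frames in which the equations are semilinear wave equations with null forms. In these frames, equilibrium is nonlinearly stable against perturbations that are small in $H^s$, $s>7/4$, and whose gradients may be unbounded. We also prove that the conformal frames of Hoult and Kovtun are stable at all wavelengths, as they conjectured.
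\end{abstract}

\section{Introduction}

At first order in derivatives, a relativistic fluid with a conserved $U(1)$ charge is characterized by its equation of state, its viscosities $\eta$ and $\zeta$, and its conductivity $\sigma$. These data do not fix the equations of motion. Away from equilibrium, the temperature $T$, the chemical potential $\mu$ and the velocity $u^\alpha$ can be shifted by derivative terms. Each convention, or ``frame'', turns the conservation laws
\begin{align}
\label{eq:cons}
  \nabla_\alpha T^{\alpha\beta}=0\,,\qquad \nabla_\alpha J^\alpha=0
\end{align}
into a different system of differential equations. The classic frames~\cite{Eckart,LL} have unstable equilibria and superluminal signals~\cite{HL}.

Better frames were found by Freist\"uhler and Temple~\cite{FT}, and by Bemfica, Disconzi, Noronha and Kovtun~\cite{BDN,Kovtun}. Hoult and Kovtun~\cite{HK} extended the latter to charged fluids. They gave inequalities that ensure causality, and studied stability at small and large wave numbers. Stability at intermediate wave numbers was left open, even for conformal fluids. Since then, strongly hyperbolic and stable charged theories have been constructed~\cite{BDN22,SA}, and necessary and sufficient inequalities on the parameters of a generic frame have been derived~\cite{ASN}. Most recently, Armas~\cite{Armas} gave explicit stable and causal frames for any equation of state and any transport coefficients. Local well-posedness~\cite{BDN22,BDG} and nonlinear stability of uniform states~\cite{FS} have been proved in Sobolev spaces $H^s$ with $s>5/2$, where gradients are bounded.

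All these frames have gapped modes, which are not part of hydrodynamics, and one would like them to decay as fast as possible. Causality is known to bound diffusion in terms of non-hydrodynamic scales~\cite{HHM,Heller,Gav26,Serantes}. In particular, Ref.~\cite{NonNormal} bounds the diffusivity of a finite kinetic system by a trace, that is, by a sum of relaxation times. To our knowledge, it has not been determined which gaps the Navier-Stokes equations can actually have, or which frames are the best.

This paper answers both questions. A charged fluid has three relaxation times $\tau_0,\tau_1,\tau_2$, the first of which belongs to the velocity. We show in Sec.~\ref{sec:linear} that times with positive real parts occur in a stable frame with signal speeds at most $V$ \emph{if and only if} $v_s<V$ and
\begin{align}
\label{eq:main}
  \tau_0\geqslant\frac{\eta}{(\epsilon+p)V^2}\,,\qquad
  \tau_0+\tau_1+\tau_2\geqslant {\cal T}(V)\equiv\frac{D}{V^2}+\frac{\Gamma}{V^2-v_s^2}\,.
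\end{align}
Here $v_s$ is the speed of sound, $\Gamma$ the sound attenuation and $D$ the heat diffusion constant. The necessity of the second inequality is a trace bound in the spirit of Ref.~\cite{NonNormal}, for sound and heat together. The converse is an explicit construction, and gives the largest possible gap in closed form. The same section settles the conjecture of Ref.~\cite{HK} for the conformal frames defined there.

We also identify the uniformly damped, strongly hyperbolic frames that saturate (\ref{eq:main}). For $V=1$ their principal part is a matrix times the wave operator. Such a principal part occurs in the ``sharply causal'' theories of Ref.~\cite{FT}, when the transport coefficients obey a special relation; here it is obtained for every fluid. In Sec.~\ref{sec:real} we use it to prove well-posedness and global nonlinear stability for $s>7/4$.

\section{Constitutive relations}
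\label{sec:const}

We use the notation of Ref.~\cite{HK} in $d\geqslant2$ space dimensions, with $w=\epsilon+p$, $\alpha=\mu/T$, $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, and a dot for $u^\lambda\nabla_\lambda$. The general one-derivative constitutive relations are
\begin{align}
  &T^{\mu\nu}={\cal E}u^\mu u^\nu+{\cal P}\Delta^{\mu\nu}+{\cal Q}^\mu u^\nu+{\cal Q}^\nu u^\mu-\eta\sigma^{\mu\nu}\,,\qquad J^\mu={\cal N}u^\mu+{\cal J}^\mu\,,\\
  &\begin{pmatrix}{\cal E}-\epsilon\\ {\cal P}-p\\ {\cal N}-n\end{pmatrix}
  =\begin{pmatrix}\varepsilon_1&\varepsilon_2&\varepsilon_3\\ \pi_1&\pi_2&\pi_3\\ \nu_1&\nu_2&\nu_3\end{pmatrix}
  \begin{pmatrix}\dot T/T\\ \nabla{\cdot}u\\ \dot\alpha\end{pmatrix},\quad
  \begin{pmatrix}{\cal Q}^\mu\\ {\cal J}^\mu\end{pmatrix}
  =\begin{pmatrix}\theta_1&\theta_2&\theta_3\\ \gamma_1&\gamma_2&\gamma_3\end{pmatrix}
  \begin{pmatrix}\dot u^\mu\\ \Delta^{\mu\lambda}\partial_\lambda T/T\\ \Delta^{\mu\lambda}\partial_\lambda\alpha\end{pmatrix},
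\end{align}
where $\sigma^{\mu\nu}=\Delta^{\mu\rho}\Delta^{\nu\lambda}(\nabla_\rho u_\lambda+\nabla_\lambda u_\rho-\frac2d g_{\rho\lambda}\nabla{\cdot}u)$.

It is convenient to collect the scalars into two-component columns. With $Y=(\ln T,\alpha)$ and $\rho=(w,nT)$, thermodynamics gives $dp=\rho{\cdot}dY$ and $(d\epsilon,T\,dn)=\chi\,dY$, where $\chi$ is a symmetric matrix. We assume throughout that
\begin{align}
\label{eq:assume}
  w>0\,,\qquad \chi\ \text{is positive definite}\,,\qquad \eta>0\,,\qquad\sigma>0\,,\qquad\zeta\geqslant0\,.
\end{align}
The adiabatic and the isobaric directions are
\begin{align}
  r=\chi^{-1}\rho=(p_{,\epsilon}\,,\ p_{,n}/T)\,,\qquad q=(-nT/w,\ 1)\,,
\end{align}
where $p_{,\epsilon}=(\partial p/\partial\epsilon)_n$ and $p_{,n}=(\partial p/\partial n)_\epsilon$. They satisfy $r{\cdot}\chi r=wv_s^2$ and $r{\cdot}\chi q=0$. Thus $e_s=r/\sqrt{wv_s^2}$ and $e_h=q/\sqrt{q{\cdot}\chi q}$ are orthonormal with respect to $\chi$. With $\eta_L=(2-\frac2d)\eta$, the damping constants are
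\begin{align}
  D=\frac{T^2\sigma}{q{\cdot}\chi q}\,,\qquad
  \Gamma=\frac1w\Big(\eta_L+\zeta+\frac{\sigma p_{,n}^2}{v_s^2}\Big)\,.
\end{align}

Define the matrices
\begin{align}
  h=\begin{pmatrix}\varepsilon_1&\varepsilon_3\\ T\nu_1&T\nu_3\end{pmatrix},\qquad
  \tilde h=\begin{pmatrix}\theta_2&\theta_3\\ T\gamma_2&T\gamma_3\end{pmatrix}.
\end{align}
A frame for a given fluid is any choice of the fifteen parameters such that (see Appendix~\ref{app:LL})
\begin{subequations}
\label{eq:frame}
\begin{align}
\label{eq:frame1}
  &w(\gamma_1-\gamma_2)=n(\theta_1-\theta_2)\,,\qquad T^2\sigma=-q{\cdot}\tilde h q\,,\\
\label{eq:frame2}
  &\zeta=r{\cdot}(\pi_1+\varepsilon_2,\ \pi_3+T\nu_2)-\pi_2-r{\cdot}hr\,.
\end{align}
\end{subequations}
The ``thermodynamic'' frames used in Ref.~\cite{HK} are those with $\theta_1=\theta_2$.

Consider a perturbation of the fluid at rest, proportional to $e^{zt+Kx^1}$. The conservation laws act on $(\delta Y,\delta u^1)$ through the $3\times3$ matrix
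\begin{align}
\label{eq:matrix}
  \begin{pmatrix} z\chi+z^2h+K^2\tilde h & K\rho+zK\,m\\[2pt]
  K\rho^{\rm T}+zK\,m'^{\rm T} & zw+z^2\theta_1+K^2(\pi_2-\eta_L)\end{pmatrix},
\end{align}
where $m=(\varepsilon_2+\theta_1,\,T\nu_2+T\gamma_1)$ and $m'=(\pi_1+\theta_2,\,\pi_3+\theta_3)$.

We shall need the frames in which the second-order part of (\ref{eq:matrix}) is proportional to $\Lambda\equiv z^2-c^2K^2$, for some speed $c>v_s$. This means
\begin{subequations}
\label{eq:family}
\begin{align}
\label{eq:family1}
  m=m'=0\,,\qquad \tilde h=-c^2h\,,\qquad \pi_2=\eta_L-c^2\theta_1\,.
\end{align}
Write $\theta_1=w\tau_0$ and $H_{ij}=e_i{\cdot}he_j$, for $i,j\in\{s,h\}$. The first equation in (\ref{eq:frame1}) fixes $\gamma_1$. We show in Appendix~\ref{app:LL} that the other two conditions in (\ref{eq:frame}) are equivalent to
\begin{align}
\label{eq:family2}
  H=\begin{pmatrix}\tau_s&x\\ y&D/c^2\end{pmatrix},\qquad \tau_s=\frac{\Gamma}{c^2-v_s^2}-\tau_0\,,
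\end{align}
\end{subequations}
with $x$ and $y$ unrestricted. All fifteen parameters are now determined by $c,\tau_0,x,y$, which may be functions of $T$ and $\mu$. In the variables $\delta Y=\phi_se_s+\phi_he_h$ and $\phi_u=\sqrt w\,\delta u^1$, the matrix (\ref{eq:matrix}) becomes
\begin{align}
\label{eq:matrix2}
  \begin{pmatrix}z+\tau_s\Lambda&x\Lambda&v_sK\\ y\Lambda&z+D\Lambda/c^2&0\\ v_sK&0&z+\tau_0\Lambda\end{pmatrix}.
\end{align}

\section{Small fluctuations in equilibrium}
\label{sec:linear}

We return to an arbitrary frame, and set $z=-i\omega$, $K=ik$. Each of the $d-1$ transverse velocity components has the spectral function
\begin{align}
  F_{\rm shear}=z+\tau_0z^2-\frac{\eta}{w}K^2\,,\qquad \tau_0=\theta_1/w\,.
\end{align}
The sound-channel spectral function $F(z,K)$ is the determinant of (\ref{eq:matrix}) divided by $w\det\chi$. It is even in $K$, and
\begin{align}
  F(z,0)=z^3(1+\tau_0z)(1+\tau_1z)(1+\tau_2z)\,,
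\end{align}
where $\tau_1,\tau_2$ are the eigenvalues of $\chi^{-1}h$. These are either real or complex conjugate. The gaps are $\omega=-i/\tau_a$, and a vanishing $\tau_a$ means that the corresponding mode is absent.

\subsection*{Hydrodynamic modes}

The three gapless modes of $F$ are the same in all frames~\cite{HK}:
\begin{align}
  z=DK^2+\dots\,,\qquad z=\pm v_sK+\tfrac12\Gamma K^2+\dots\,.
\end{align}
Expand $F=F_3+F_4+\dots$ in homogeneous polynomials. Then $F_3=z(z^2-v_s^2K^2)$, and $F_4=Sz^4+\beta z^2K^2+\beta'K^4$, with $S=\tau_0+\tau_1+\tau_2$. Inserting the heat mode gives $\beta'=v_s^2D$. Inserting the sound mode then gives $\beta=-Sv_s^2-D-\Gamma$. Along the line $K=\nu z$, therefore,
\begin{align}
\label{eq:line}
  F(z,\nu z)=(1-v_s^2\nu^2)\,z^3\Big[1+z\Big(S-D\nu^2-\frac{\Gamma\nu^2}{1-v_s^2\nu^2}\Big)+O(z^2)\Big].
\end{align}
Let $z_j(\nu)$ be the non-zero roots of this polynomial. For $v_s^2\nu^2\neq1$ we obtain the sum rule
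\begin{align}
\label{eq:sumrule}
  S-{\cal T}(1/\nu)=-\sum_j\frac1{z_j(\nu)}\,.
\end{align}

\subsection*{Stability and causality}

We call a frame \emph{stable} if its gaps have $\Im\omega<0$, and all its modes have $\Im\omega\leqslant0$ for all real $k$. We say that it has \emph{speeds at most $V$} if the part of highest total degree of each spectral function is $C\prod_a(z+c_aK)$, with $C\neq0$ and real $|c_a|\leqslant V$. For $V\leqslant1$ this is the causality criterion of Ref.~\cite{HK24}.

In such a frame, both spectral functions obey
\begin{align}
\label{eq:tube}
  F(z,K)\neq0\qquad\text{whenever}\qquad \Re z>V|\Re K|\,.
\end{align}
This is a form of the known relation between causality and covariant stability~\cite{BDN22,Heller,Gav23}, and the proof is short. Fix $\delta>0$ and a real $k$. For real $|\nu|<1/V$, the polynomial $z\mapsto F(z+\delta,\nu z+ik)$ has a degree independent of $\nu$. By stability it has no imaginary roots, and at $\nu=0$ all its roots have $\Re z<0$. Hence the same is true for all these $\nu$. Every point in the region (\ref{eq:tube}) has the form $(z+\delta,\nu z+ik)$ with $\Re z>0$, which proves the claim.

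For $V\leqslant1$, Eq.~(\ref{eq:tube}) also gives stability of a moving fluid. Indeed, a growing mode seen by a moving observer has $\Im\omega>|\Im\k|$ in the rest frame, while $K^2=-\k{\cdot}\k$ implies $|\Re K|\leqslant|\Im\k|$.

Our main result is the following.

\medskip\noindent
{\bf I.} {\it Let $\tau_0>0$, and let $\tau_1,\tau_2$ be real or complex conjugate, with positive real parts. They are the relaxation times of a stable frame with speeds at most $V$ if and only if $v_s<V$ and the inequalities (\ref{eq:main}) hold. These conditions remain necessary when some $\tau_a$ vanish. If $p_{,n}\neq0$, the frame can be taken to be thermodynamic.}
\medskip

We start with necessity. The shear speed is $\sqrt{\eta/(w\tau_0)}$, which gives the first inequality. For $0<\nu<\min(1/V,1/v_s)$, Eq.~(\ref{eq:tube}) shows that $\Re z_j(\nu)\leqslant0$. The sum rule then gives $S\geqslant{\cal T}(1/\nu)$. If $v_s\geqslant V$, the right-hand side diverges as $\nu\to1/v_s$, since $\Gamma>0$. Hence $v_s<V$, and the limit $\nu\to1/V$ gives $S\geqslant{\cal T}(V)$.

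Now suppose that the conditions hold. The function ${\cal T}(c)$ decreases from $+\infty$ at $c=v_s$, so there is a unique $c\in(v_s,V]$ with ${\cal T}(c)=S$. Take the frame (\ref{eq:family}) with this $c$, with the given $\tau_0$, and with any real $x,y$ such that
\begin{align}
\label{eq:xy}
  xy=\tau_sD'-\tau_1\tau_2\,,\qquad D'\equiv D/c^2\,.
\end{align}
Then $H$ has trace $\tau_1+\tau_2$ and determinant $\tau_1\tau_2$, and the determinant of (\ref{eq:matrix2}) is
\begin{align}
\label{eq:F}
  F=(z+\tau_0\Lambda)(z+\tau_1\Lambda)(z+\tau_2\Lambda)+v_s^2k^2(z+D'\Lambda)\,,\qquad\Lambda=z^2+c^2k^2\,.
\end{align}
The frame has the prescribed relaxation times. Its speeds are $c$ and $\sqrt{\eta/(w\tau_0)}$, both at most $V$, and its shear channel is stable. It remains to show that (\ref{eq:F}) is stable.

Write $\prod_a(Z+\tau_a)=Z^3+SZ^2+S_2Z+S_3$. The roots of this cubic lie in the left half-plane, so $SS_2>S_3>0$. Also, $S={\cal T}(c)>D'$. Suppose that $F$ had an imaginary root $z$ at some real $k\neq0$. Then $\Lambda$ is real. It cannot vanish, since then $F=z(v_s^2-c^2)k^2\neq0$. Hence $Z=z/\Lambda$ is an imaginary root of
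\begin{align}
  Z^3+SZ^2+(S_2+Q)Z+S_3+QD'\,,\qquad Q=v_s^2k^2/\Lambda^2>0\,.
\end{align}
But this cubic has positive coefficients, and
\begin{align}
  S(S_2+Q)-(S_3+QD')=(SS_2-S_3)+Q(S-D')>0\,.
\end{align}
By the Routh-Hurwitz criterion, it has no imaginary roots. Thus no root of $F$ reaches the imaginary axis at $k\neq0$. The leading coefficient of $F$ does not depend on $k$, and all six roots have $\Re z<0$ at small $k\neq0$. They therefore have $\Re z<0$ at every $k\neq0$.

The damping persists as $k\to\infty$. Put $z=\pm ick+Z/2$ and $\beta_s=v_s^2/c^2<1$. In the limit, Eq.~(\ref{eq:F}) becomes
\begin{align}
  S_3Z^3+S_2Z^2+(S-\beta_sD')Z+1-\beta_s=0\,.
\end{align}
Its roots have $\Re Z<0$, because $S_2(S-\beta_sD')>(1-\beta_s)SS_2>(1-\beta_s)S_3$.

Finally, the frame is thermodynamic if $-c^2h_{11}=w\tau_0$. Decompose $(1,0)=a_se_s+a_he_h$. By Eq.~(\ref{eq:decomp}), $a_s\neq0$, and $a_h\neq0$ if $p_{,n}\neq0$. The condition then reads
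\begin{align}
  x+y=-\frac{a_s^2\tau_s+a_h^2D'+w\tau_0/c^2}{a_sa_h}\,.
\end{align}
Together with (\ref{eq:xy}), this has real solutions if $(x+y)^2>4xy$. For $xy<0$ that is automatic. For $xy\geqslant0$, Eq.~(\ref{eq:xy}) forces $\tau_s>0$, and then $(x+y)^2>4\tau_sD'>4xy$. This completes the proof of~I.

\subsection*{Optimal frames}

Let $\gamma=\min_a\Re(1/\tau_a)$ be the decay rate of the slowest gapped mode. Since $\Re\tau_a\leqslant1/\gamma$, result~I gives $\gamma\leqslant\gamma_{\max}$, where
\begin{align}
\label{eq:gmax}
  \gamma_{\max}=\min\left\{\frac{wV^2}{\eta}\,,\ \ \frac{3}{D/V^2+\Gamma/(V^2-v_s^2)}\right\}.
\end{align}
The choice $\tau_0=\tau_1=\tau_2=1/\gamma_{\max}$ satisfies (\ref{eq:main}). Hence $\gamma_{\max}$ is attained, and it is the largest gap that any stable frame with speeds at most $V$ can have.

Next we ask which frames minimize the sum $S$. Call a frame \emph{uniformly damped} if it has all three gaps, if $\Im\omega<0$ at every real $k\neq0$, and if $\Im\omega$ stays away from zero as $k\to\infty$. The frames constructed above have this property.

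\medskip\noindent
{\bf II.} {\it Consider a stable, uniformly damped frame with speeds at most $V$. If $S={\cal T}(V)$, all six sound-channel speeds equal $\pm V$. If the frame is also strongly hyperbolic, then $S={\cal T}(V)$ if and only if it belongs to the family (\ref{eq:family}) with $c=V$.}
\medskip

To see this, suppose that $S={\cal T}(V)$. By continuity from $\nu<1/V$, the roots $z_j(1/V)$ have $\Re z_j\leqslant0$. The sum rule forces them to be imaginary. An imaginary root would be an undamped mode at real $k\neq0$, so there are no such roots, and $F(VK,K)\propto K^3$.

On the other hand, $F(VK,K)\propto\prod_{a=1}^6(VK-z_a(K))$, where the $z_a$ are the six modes. At large real $k$, every factor is bounded away from zero, by uniform damping. A factor grows like $k$ unless $z_a/K\to V$. At most three factors can grow, so at least three modes have $z_a/K\to V$. By parity, the other three have $z_a/K\to-V$.

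Strong hyperbolicity requires the kernel of the principal symbol to have the dimension given by the multiplicity of the root. The second-order part of (\ref{eq:matrix}) must then vanish at $z=\pm VK$, which is Eq.~(\ref{eq:family1}) with $c=V$. Conversely, Eq.~(\ref{eq:family2}) gives $S=\tau_0+{\rm tr}\,H={\cal T}(c)$. This proves~II.

The damping assumption cannot be dropped. The member of the family $F_3$ of Ref.~\cite{Armas} with the smallest allowed relaxation times has $S={\cal T}(1)$. Two of its speeds vanish, and it has a luminal mode whose damping tends to zero at large $k$.

\subsection*{Stable and causal frames for conformal fluids}

The conformal frames of Ref.~\cite{HK} have $\varepsilon_i=d\pi_i$, $\pi_1=d\pi_2$, $\theta_1=\theta_2$, and $\pi_3=\theta_3=\nu_{1,2}=\gamma_{1,2}=0$. The conditions found there include
\begin{align}
\label{eq:HKcond}
  \pi_2>\eta_L\,,\qquad\theta_1>0\,,\qquad\nu_3>0\,,
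\end{align}
and stability at all $k$ was conjectured. We show that (\ref{eq:HKcond}) suffices.

Set $a=\pi_2/w$, $b=\theta_1/w$, $E=\eta_Lk^2/w$, $\kappa=nT/w$ and $\lambda=T^2(\partial n/\partial\mu)/w$. Positivity of $\chi$ means $\lambda>d\kappa^2$. In terms of $A=dz\,\delta T/T+ik\,\delta u^1$ and $B=z\,\delta u^1+ik\,\delta T/T$, the linearized equations are
\begin{align}
  &(1+daz)A+ikbB+d\kappa z\,\delta\alpha=0\,,\qquad \kappa A+M\delta\alpha=0\,,\nonumber\\
  &(1+bz)B+ikaA+ik\kappa\,\delta\alpha+E\,\delta u^1=0\,,
\end{align}
where $M=\lambda z+T\nu_3z^2/w+Gk^2$ and $G=T^2\sigma/w+\kappa^2b$. With $X=dz^2+k^2$, their determinant is proportional to $MP-\kappa^2P_1$, where
\begin{align}
  P=(1+bz)X+dzE-bEk^2+aP_1\,,\qquad P_1=dzX+bX^2+d^2z^2E\,.
\end{align}

Take $k\neq0$. At $z=0$ we have $MP-\kappa^2P_1=k^4[T^2\sigma/w+Gb(ak^2-E)]>0$. At $z=i\omega$ with real $\omega\neq0$, the quantities $X$, $W=bX+dE$ and $R=XW-dEk^2$ are real. Moreover
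\begin{align}
  P_1=R+i\omega dX\,,\qquad P=X+N+i\omega(W+adX)\,,\qquad N\equiv aR-bEk^2\,.
\end{align}
Using $d\omega^2=k^2-X$, one finds
\begin{align}
\label{eq:sos}
  d|P|^2-\frac{\Im(P_1\bar P)}{\omega}
  &=dN^2+R(W+2adX)-dbEk^2X+(k^2-X)(W+adX)^2\nonumber\\
  &=dN^2+X^2\left[b(b+2ad)k^2+a^2d^3\omega^2\right].
\end{align}
This is strictly positive, because $N=-(ad+b)Ek^2\neq0$ when $X=0$. In particular, $P\neq0$. If $MP=\kappa^2P_1$, then multiplying by $\bar P$ and taking imaginary parts gives $\lambda|P|^2\leqslant d\kappa^2|P|^2$, which is impossible. So there are no imaginary roots at $k\neq0$.

The gaps solve $(1+bz)[(\lambda+T\nu_3z/w)(1+daz)-d\kappa^2]=0$, and are stable. The hydrodynamic modes are damped at small $k$, and the leading coefficient in $z$ is constant. Hence all modes are stable at all $k$. Together with the causality conditions of Ref.~\cite{HK}, Eq.~(\ref{eq:tube}) extends this to every fluid velocity.

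These frames are, however, not optimal. The gap equation gives $\gamma\leqslant\min(1/b,\,1/(da))$. In $d=3$, causality requires $3\eta/\theta_1+\eta/(3\pi_2)<1$~\cite{HK}, so that $\gamma<w/(4\eta)$. For the same fluid, Eq.~(\ref{eq:gmax}) with $V=1$ gives $\gamma_{\max}=w/\eta$ whenever $D\leqslant\eta/w$.

\section{Real-space causality and stability}
\label{sec:real}

As in Ref.~\cite{HK}, we take $\psi=(u^\mu/T,\alpha)$ as the unknowns. The principal part of the nonlinear equations depends on $\psi$ but not on its derivatives. It can therefore be read off from Sec.~\ref{sec:const} in the local rest frame. For the family (\ref{eq:family}), the characteristic determinant is proportional to
\begin{align}
  \left[(u{\cdot}\xi)^2-c^2\,\xi{\cdot}\Delta{\cdot}\xi\right]^3\left[w\tau_0(u{\cdot}\xi)^2-\eta\,\xi{\cdot}\Delta{\cdot}\xi\right]^{d-1}.
\end{align}
For $V\leqslant1$, the frames of result~I thus have causal characteristics in any spacetime. This remains so with dynamical gravity, since Einstein's equations contain no second derivatives of $\psi$.

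From now on we saturate both inequalities (\ref{eq:main}) with $V=1$. That is, we take a stable frame (\ref{eq:family}) with
\begin{align}
\label{eq:luminal}
  c=1\,,\qquad\tau_0=\eta/w\,.
\end{align}
These frames minimize $d\tau_0+\tau_1+\tau_2$, the sum of the relaxation times of all gapped modes. They exist whenever $v_s<1$. Indeed, $w\Gamma\geqslant\eta$ implies $\tau_s>0$, so one may simply take $x=y=0$.

In flat space, write the conserved currents as $X^\mu(\psi)-B^{\mu\nu}(\psi)\partial_\nu\psi$, where each $B^{\mu\nu}$ is a square matrix. In the frames (\ref{eq:luminal}), the transverse and longitudinal speeds coincide, and the symmetric part of $B^{\mu\nu}$ is $g^{\mu\nu}{\sf H}(\psi)$ with ${\sf H}$ invertible. The exact Navier-Stokes equations are therefore
\begin{align}
\label{eq:semi}
  {\sf H}\,\Box\psi=\frac{\partial X^\mu}{\partial\psi}\,\partial_\mu\psi
  -\frac{\partial{\sf H}}{\partial\psi^C}\,\partial_\mu\psi^C\partial^\mu\psi
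  -\frac{\partial B^{[\mu\nu]}}{\partial\psi^C}\,\partial_\mu\psi^C\partial_\nu\psi\,.
\end{align}
They are semilinear. Moreover, every term quadratic in derivatives is one of the null forms $\partial_\mu f\partial^\mu g$ or $\partial_\mu f\partial_\nu g-\partial_\nu f\partial_\mu g$, which are known to improve the local theory of wave equations~\cite{KM}. This leads to the following result.

\medskip\noindent
{\bf III.} {\it Let $d=3$ and $7/4<s<2$. Let $p,\eta,\zeta,\sigma,x,y$ be real analytic on an open set of states where (\ref{eq:assume}) holds and $v_s<1$, and use a stable frame (\ref{eq:family}), (\ref{eq:luminal}) in flat space.

(a) Any data $(\psi,\partial_t\psi)\in H^s_{\rm loc}\times H^{s-1}_{\rm loc}$, with $\psi$ taking values in that set, have a solution near the initial slice. It is continuous in time in these spaces, depends continuously on the data, and is the unique limit of classical solutions.

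(b) Let $\psi_0$ be a uniform equilibrium, moving with any velocity. If $(\psi-\psi_0,\partial_t\psi)$ is initially small enough in $H^s\times H^{s-1}$, the solution exists for all $t>0$. Its norm stays below a constant times the initial norm, and $\sup_\x|\psi-\psi_0|\to0$ as $t\to\infty$.}
\medskip

No pointwise bound on the gradients is assumed. The proof has three steps. We write $\lesssim$ for an inequality up to a constant, and $\langle k\rangle=\sqrt{1+k^2}$. For $\phi=\psi-\psi_0$ and $U=(\phi,\partial_t\phi)$, define
\begin{align}
  \|U\|_k=\langle k\rangle|\hat\phi|+|\partial_t\hat\phi|\,,\qquad |U|_k=k|\hat\phi|+|\partial_t\hat\phi|\,.
\end{align}
Let $\|U\|$ and $|U|$ be the $L^2(d^3k)$ norms of these quantities with the weight $\langle k\rangle^{s-1}$. The first is equivalent to the $H^s\times H^{s-1}$ norm.

\subsection*{Local solutions}

Equation~(\ref{eq:semi}) has the form $(\partial_t^2-\nabla^2)\phi={\cal F}$, with
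\begin{align}
  {\cal F}=L^\mu(\phi)\partial_\mu\phi+\sum_jC_j(\phi)\,Q_j(\partial\phi,\partial\phi)\,.
\end{align}
The $Q_j$ are null forms, and $L^\mu$, $C_j$ are analytic near $\phi=0$. Rescaling the coordinates by $\ell$ multiplies $L^\mu$ by $\ell$ and leaves $C_j$ unchanged. We take $\ell$ small.

Following Ref.~\cite{ST}, we split the solution into half-waves. With $|\nabla|$ the Fourier multiplier $k$, put $W_\pm=\partial_t\phi\pm i|\nabla|\phi$. Then
\begin{align}
\label{eq:half}
  (\partial_t\mp i|\nabla|)W_\pm={\cal F}\,,\qquad
  \partial_\mu\phi=\tfrac12\sum_\pm n^\pm_\mu W_\pm\,,\qquad n^\pm=(1,\pm\k/k)\,.
\end{align}
Fix $b$ with $3/4<b<s-1$. We look for $W_\pm$ in the spaces $X_\pm^{s-1,b}$ of Appendix~\ref{app:null}, and denote the norm of the pair by $\|W\|$.

Let $\varphi(t)$ be a smooth cutoff equal to one on $[-1,1]$. We recover $\phi$ from $W$ as $(W_+-W_-)/(2i|\nabla|)$ for $k>1$, and as $\varphi(t)[\phi(0)+\frac12\int_0^t(W_++W_-)]$ for $k\leqslant1$. This gives $\|\phi\|_{H^{s,b}}\lesssim\|U(0)\|+\|W\|$. Expand $L^\mu$ and $C_j$ in power series. Applying (\ref{eq:nullest}) once and (\ref{eq:multest}) repeatedly, we find for small $\phi$
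\begin{align}
\label{eq:Fest}
  \|{\cal F}\|_{H^{s-1,b-1}}\lesssim\ell\|W\|+\|W\|^2\,,
\end{align}
together with the corresponding estimate for differences.

By (\ref{eq:duhamel}), Duhamel's formula for (\ref{eq:half}), multiplied by $\varphi$, is then a contraction when $\ell$ and $\|U(0)\|$ are small. Its fixed point solves the equations for $|t|\leqslant1$, and
\begin{align}
\label{eq:local}
  \|W\|\lesssim|U(0)|\,,\qquad\|\phi\|_{H^{s,b}}\lesssim\|U(0)\|\,.
\end{align}
The fixed point depends analytically on the data and commutes with spatial translations. Smooth data therefore give smooth solutions on the same interval. Those are unique by the usual energy estimate, and a general solution is their limit.

For large data, pick a point $\x_0$ and use $\psi(\x_0)$ as the reference state. Multiply $\psi(\x_0+\ell\x)-\psi(\x_0)$ and $\ell\,\partial_t\psi(\x_0+\ell\x)$ by a fixed spatial cutoff. By the Sobolev and Morrey inequalities, the result has norm $O(\ell^{s-3/2})$ in $H^s\times H^{s-1}$. The construction above thus applies for small $\ell$.

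If the iteration starts from the free wave, each iterate solves a wave equation whose source is a local function of the previous iterate. In the domain of dependence of a ball on which the cutoff equals one, the iterates therefore depend only on the original data. The local solutions agree on overlaps, which proves (a).

\subsection*{Linear decay}

In the variables of (\ref{eq:matrix2}), the linearized equation is
\begin{align}
  {\sf H}_0(\partial_t^2-\nabla^2)\phi+A^\mu\partial_\mu\phi=0\,,\qquad{\sf H}_0={\rm diag}(H,\tau_0,\tau_0,\tau_0)\,.
\end{align}
In the rest frame $A^0=1$, and $A^ik_i/k$ is symmetric with eigenvalues $0,\pm v_s$. In every inertial frame, the matrices $A_\pm=\frac12(A^0\pm A^ik_i/k)$ are therefore positive definite.

Rescaling $\phi_h$ and its equation leaves $A^\mu$ unchanged, and maps $(x,y)$ to $(\beta x,y/\beta)$. Since $\tau_s>0$ and $xy<\tau_sD$, we can choose $\beta$ so that ${\sf H}_0$ has a positive definite symmetric part. The same is then true of ${\sf H}_0^{-1}$.

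In Fourier space, put $f=A_+W_++A_-W_-$ and $g=A_+W_+-A_-W_-$. The equation is $\partial_tW_\pm=\pm ikW_\pm-{\sf H}_0^{-1}f$. It implies
\begin{align}
  \partial_t\sum_\pm W_\pm^\dagger A_\pm W_\pm&=-2\,\Re f^\dagger{\sf H}_0^{-1}f\,,\\
  \partial_t\,\Re\!\left[(ikg)^\dagger f\right]&\geqslant\tfrac12k^2|g|^2-C\langle k\rangle^2|f|^2\,.
\end{align}
The second line uses $\partial_tf=ikg+O(|f|)$ and $\partial_tg=ikf+O(|f|)$. As in the method of Ref.~\cite{SK}, subtract a small multiple of $\Re[(ikg)^\dagger f]/\langle k\rangle^2$ from the first functional. The result is comparable to $|U|_k^2$. With $k_*=k/\langle k\rangle$, Gronwall's inequality gives, for some $\delta>0$,
\begin{align}
\label{eq:dec0}
  |U(t)|_k\lesssim e^{-\delta k_*^2t}\,|U(0)|_k\,.
\end{align}

For $k\leqslant1$ we need slightly more. Let $G(t)$ be the matrix solution with $G(0)=0$, $G'(0)=1$, and let $B_0={\sf H}_0^{-1}A^0$. The general solution is $\hat\phi=G\,\partial_t\hat\phi(0)+(G'+GB_0)\hat\phi(0)$. Applying (\ref{eq:dec0}) to the two terms separately bounds $G'$ and $G'+GB_0$ by a multiple of $e^{-\delta k_*^2t}$. The same bound follows for $G$.

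Next, $(\partial_t+B_0)\partial_t\hat\phi=O(k|\hat\phi|)$, and $e^{-B_0t}$ decays exponentially in the norm defined by $A^0$. Decreasing $\delta$ if necessary, we conclude that the linear propagator ${\cal S}(t)$ obeys, for all $k$,
\begin{align}
\label{eq:dec}
  \|{\cal S}(t)U\|_k\lesssim e^{-\delta k_*^2t}\|U\|_k\,,\qquad
  |{\cal S}(t)U|_k\lesssim\big(k_*e^{-\delta k_*^2t}+e^{-\delta t}\big)\|U\|_k\,.
\end{align}

\subsection*{Global solutions}

Let $U_j$ be the solution at the integer time $j$, and write $U_{j+1}={\cal S}(1)U_j+R_j$. The remainder $R_j$ is the linear response, over one time step, to the source ${\cal F}_2={\cal F}-L^\mu(0)\partial_\mu\phi$. We claim that
\begin{align}
\label{eq:R}
  \|k_*^{-1}R_j\|\lesssim\|U_j\|\,|U_j|\,.
\end{align}

Equations (\ref{eq:local}), (\ref{eq:nullest}) and (\ref{eq:multest}) give $\|{\cal F}_2\|_{H^{s-1,b-1}}\lesssim\|U_j\||U_j|$. The contraction argument, applied to the linear equation with this source, bounds $|R_j|$ by the same quantity. This proves (\ref{eq:R}) for $k>1$.

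For $k\leqslant1$, note that $|{\cal F}_2|\lesssim(|\phi|+|\partial\phi|)|\partial\phi|$ pointwise, and that $H^{s-1}\subset L^3$. H\"older's inequality gives $\|{\cal F}_2(t)\|_{L^{6/5}}\lesssim\|U_j\||U_j|$. The embedding $L^{6/5}\subset\dot H^{-1}$ and Duhamel's formula complete the proof of (\ref{eq:R}).

Now $U_J={\cal S}(J)U_0+\sum_{j<J}{\cal S}(J-1-j)R_j$. As sequences in integer time, the first kernel in (\ref{eq:dec}) has $\ell^2$ norm $\lesssim k_*^{-1}$. The second has $\ell^1$ norm $\lesssim k_*^{-1}$ and $\ell^2$ norm $\lesssim1$. Apply Young's inequality at each $k$, and then integrate over $\k$. The quantity $Z_J^2=\max_{j\leqslant J}\|U_j\|^2+\sum_{j\leqslant J}|U_j|^2$ satisfies
\begin{align}
  Z_J\leqslant C\|U_0\|+C\Big(\sum_{j<J}\|k_*^{-1}R_j\|^2\Big)^{1/2}\leqslant C\|U_0\|+C'Z_{J-1}^2\,.
\end{align}
For small $\|U_0\|$, induction gives $Z_J\leqslant2C\|U_0\|$, so the local solution can always be continued by another step. The sum $\sum_j|U_j|^2$ converges, and by (\ref{eq:local}) this implies $|U(t)|\to0$. Finally, $\sup_\x|\phi|\lesssim|U|$, because $k^{-1}\langle k\rangle^{1-s}$ is square integrable for $s>3/2$. This proves (b).

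\section{Conclusions}

The two inequalities (\ref{eq:main}) are the only restrictions that stability and causality place on the relaxation times of first-order charged hydrodynamics. Every allowed set of times is realized by the explicit frames (\ref{eq:family}), for any equation of state obeying (\ref{eq:assume}), and the largest gap is given by Eq.~(\ref{eq:gmax}). The total relaxation time is minimized by frames in which the Navier-Stokes equations are semilinear. Their null structure makes equilibrium stable against rough perturbations.

Some questions remain. When $p_{,n}=0$, as in a conformal fluid, our frames are in general not thermodynamic, and they do not keep $T^{\mu\nu}$ traceless off shell. We have not determined the largest gap when those extra properties are imposed. Result~III concerns flat space and analytic coefficients, and its exponent $7/4$ comes from the product estimates. We do not know whether it can be lowered to the scaling value $3/2$.

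\appendix
\section{Connection to the Landau-Lifshitz frame}
\label{app:LL}

One passes to the Landau-Lifshitz frame by shifting $u^\mu$ by ${\cal Q}^\mu/w$, and $Y$ by $\chi^{-1}f$, where $f=({\cal E}-\epsilon,\,T{\cal N}-Tn)$. The remaining viscous pressure is ${\cal P}-p-r{\cdot}f$. The remaining diffusion current, multiplied by $T$, is $q{\cdot}({\cal Q}^\mu,T{\cal J}^\mu)$.

Let $e=(1,0)$. The first condition in (\ref{eq:frame1}) says that $q{\cdot}(\theta_1,T\gamma_1)=q{\cdot}\tilde he$. Using it, together with the ideal equations $\dot Y=-r\,\nabla{\cdot}u$ and $w\dot u^\mu=-\Delta^{\mu\lambda}\rho{\cdot}\partial_\lambda Y$, the two expressions become $-\zeta\nabla{\cdot}u$ and $-T^2\sigma\Delta^{\mu\lambda}\partial_\lambda\alpha$, with $\zeta$ and $\sigma$ given by (\ref{eq:frame}). These formulas agree with those of Refs.~\cite{HK,Armas}.

Now impose (\ref{eq:family1}). The conductivity is $T^2\sigma=c^2q{\cdot}hq$, which is equivalent to $H_{hh}=D/c^2$. Further,
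\begin{align}
  (\pi_1,\pi_3)=c^2h^{\rm T}e\,,\qquad
  (\varepsilon_2,T\nu_2)=-(\theta_1,T\gamma_1)=c^2he-\frac\rho w\,(\theta_1+c^2e{\cdot}he)\,.
\end{align}
Substituting into (\ref{eq:frame2}) gives
\begin{align}
  \zeta=c^2\left(e{\cdot}hr+r{\cdot}he-v_s^2\,e{\cdot}he\right)-r{\cdot}hr-\eta_L+(c^2-v_s^2)\theta_1\,.
\end{align}
Since
\begin{align}
\label{eq:decomp}
  e=\frac{1}{v_s^2}\Big(r-\frac{p_{,n}}{T}\,q\Big)\,,
\end{align}
the bracket equals $(r{\cdot}hr-p_{,n}^2\,q{\cdot}hq/T^2)/v_s^2$. The off-diagonal entries of $H$ have cancelled. With $r{\cdot}hr=wv_s^2H_{ss}$, we find
\begin{align}
  \zeta+\eta_L+\frac{\sigma p_{,n}^2}{v_s^2}=w(c^2-v_s^2)(H_{ss}+\tau_0)\,,
\end{align}
which is Eq.~(\ref{eq:family2}).

\section{Null form estimates}
\label{app:null}

Let $(\xi_0,\xi)$ be the Fourier variables on $\mathbb R^{1+3}$. The space $H^{s,b}$ is $L^2$ with the weight $\langle\xi\rangle^s\langle|\xi_0|-|\xi|\rangle^b$. The space $X_\pm^{s,b}$ is $L^2$ with the weight $\langle\xi\rangle^s\langle\xi_0\mp|\xi|\rangle^b$. We have $X^{s,b}_\pm\subset H^{s,b}$ for $b\geqslant0$, and the opposite inclusion for $b\leqslant0$. For $\frac12<b<1$ these spaces embed in $C(\mathbb R;H^s)$, and the solution of $(\partial_t\mp i|\nabla|)W={\cal F}$ satisfies (Ref.~\cite{Tao}, Sec.~2.6)
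\begin{align}
\label{eq:duhamel}
  \|\varphi W\|_{X_\pm^{s-1,b}}\lesssim\|W(0)\|_{H^{s-1}}+\|{\cal F}\|_{H^{s-1,b-1}}\,.
\end{align}

We use the product law of D'Ancona, Foschi and Selberg~\cite{DFS}, in the following form. Let $\bar s=s_0+s_1+s_2$ and $\bar b=b_0+b_1+b_2$. Then
\begin{align}
  \|fg\|_{H^{-s_0,-b_0}}\lesssim\|f\|_{H^{s_1,b_1}}\|g\|_{H^{s_2,b_2}}\,,
\end{align}
provided that $\bar b>\frac12$, that $\bar s>\max(1,2-\bar b)$, and that for every permutation $(i,j,l)$ of $(0,1,2)$
\begin{align}
  &b_j+b_l\geqslant0\,,\qquad s_j+s_l\geqslant\max(0,-b_i)\,,\nonumber\\
  &\bar s>\max\left(\tfrac32-b_j-b_l,\ 1-b_i\right),\qquad \bar s+b_i+s_j+s_l>\tfrac32\,.
\end{align}
Let $\frac34<b<s-1<1$. The exponents $(s_i)=(1-s,\,s,\,s-1)$ and $(b_i)=(1-b,\,b,\,b-1)$ satisfy these conditions, so
\begin{align}
\label{eq:multest}
  \|\phi f\|_{H^{s-1,b-1}}\lesssim\|\phi\|_{H^{s,b}}\|f\|_{H^{s-1,b-1}}\,.
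\end{align}

Now consider a null form acting on half-waves $W$ and $W'$, with signs $\pm,\pm'$ and frequencies $(\xi_0,\xi)$, $(\xi_0',\xi')$. By (\ref{eq:half}), its symbol is a multiple of $n{\cdot}n'$ or of a component of $n\wedge n'$. Both are $O(\vartheta)$, where $\vartheta$ is the angle between $\pm\xi$ and $\pm'\xi'$.

We recall the standard bound on this angle~\cite{ST}. Put $a=\pm|\xi|\pm'|\xi'|$. Then $|a^2-|\xi+\xi'|^2|=2|\xi||\xi'|(1-\cos\vartheta)$, and $|a|+|\xi+\xi'|\leqslant4\max(|\xi|,|\xi'|)$. Hence
\begin{align}
  \vartheta^2\lesssim\frac{\langle|\xi_0+\xi_0'|-|\xi+\xi'|\rangle+\langle\xi_0\mp|\xi|\rangle+\langle\xi_0'\mp'|\xi'|\rangle}{\min(\langle\xi\rangle,\langle\xi'\rangle)}\,.
\end{align}
The norms depend only on the moduli of the Fourier transforms, and by symmetry we may assume $|\xi|\leqslant|\xi'|$. The three terms in the numerator then lead to three product estimates, with $(s_i)=(1-s,\,s-\frac12,\,s-1)$ and
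\begin{align}
  (b_i)=(\tfrac12-b,\ b,\ b)\,,\qquad(1-b,\ b-\tfrac12,\ b)\,,\qquad(1-b,\ b,\ b-\tfrac12)\,.
\end{align}
All the conditions of the product law follow from $s>\frac32$ and $\frac12<b<1$, with two exceptions. The first triple needs $b<s-1$, and the second needs $s+b>\frac52$. Both hold for our choice of $b$, and they are the origin of the exponent $7/4$. We conclude that
\begin{align}
\label{eq:nullest}
  \|Q(n^\pm W,\,n^{\pm'}W')\|_{H^{s-1,b-1}}\lesssim\|W\|_{X_\pm^{s-1,b}}\|W'\|_{X_{\pm'}^{s-1,b}}\,.
\end{align}

\end{document}
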